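# QUADRATIC LOWER BOUNDS FOR THE CROSSING NUMBER OF SATELLITE KNOTS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $L$ be a non-trivial knot in the 3-sphere, let $V$ be a regular neighbourhood of $L$, and let $K$ be a knot in the interior of $V$. The *wrapping number* $w$ of $K$ is the least number of points in which it meets a meridian disc of $V$. When $w\ge 1$, we call $K$ a *satellite* with *companion* $L$.

The obvious way to draw $K$ is to follow a diagram of $L$, and this turns each crossing of $L$ into at least $w^2$ crossings. Must every diagram of $K$ pay such a price? The inequality $c(K)\ge w^2c(L)$ between crossing numbers is proposed in Problem 7 of [9], and it strengthens Problem 1.67 in Kirby's list [7]. We show that the factor $w^2$ is unavoidable, for every companion and every pattern, when $c(L)$ is replaced by the bridge number $b(L)$.

**Theorem 1.1.** *Let $K$ be a satellite knot with companion $L$ and wrapping number $w$. Then*
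$$c(K)\ \ge\ \frac{w^2\,b(L)}{3\times 10^4}.$$

The exponent of $w$ is optimal, as one sees by drawing cables of a fixed knot.

This should be compared with what was known.

- Lackenby [8] proved that $c(K)\ge c(L)/10^{13}$, a bound that does not grow with $w$.
- Freedman and He [4] proved that $c(K)\ge d^2(2g(L)-1)$, where $g(L)$ is the genus and $d$ is the *winding* number, which counts intersections with a meridian disc algebraically. Ito [5] used this to bound $c(K)$ in terms of $c(L)$ and the braid index of $L$. The method is homological, and gives nothing when $d=0$, however large $w$ may be.
- Schubert's theorem $b(K)\ge w\,b(L)$ [13] gives $c(K)\ge w\,b(L)$, which is linear in $w$.
- Ketchell [6] recently proved that $c(K)\ge \frac25\,(w^2c(L))^{1/11}$.

Theorem 1.1 and Lackenby's theorem together raise Ketchell's exponent from $1/11$ to $1/2$.

**Corollary 1.2.** *With $K$, $L$ and $w$ as above, $c(K)\ge (w^2c(L))^{1/2}/10^9$.*

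There is a second bound, in terms of Ozawa's trunk [12]. The *trunk* of a knot is the maximal number of points in which it meets a level sphere of a height function, minimised over all Morse positions of the knot. This bound is a short deduction from one step of our argument and a theorem of Kavi, Wu and Li [1].

**Theorem 1.3.** *With $K$, $L$ and $w$ as above, $c(K)\ge w^2\,{\rm trunk}(L)^2/(2\times 10^4)$.*

So the proposed inequality holds up to a constant factor, for all patterns, on any class of companions whose crossing number is at most a constant times $b(L)+{\rm trunk}(L)^2$. Here are two examples.

**Corollary 1.4.** *Let $K$ be a satellite knot with companion $L$ and wrapping number $w$.*

(i) *If $L$ is a connected sum of knots that each have crossing number at most $x$, then $c(K)\ge w^2c(L)/(3\times10^4\,x)$.*

(ii) *If $L$ is the $(p,q)$ torus knot, where $2\le p<q$, then $c(K)\ge (p/q)\,w^2c(L)/5000$.*

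These results fall short of the natural goal, which is a bound $c(K)\ge C\,w^2c(L)$ with a universal $C>0$. We do not prove this. Neither the bridge number nor the trunk detects long twist regions, and Section 6 explains where our method loses them.

The proof of Theorem 1.1 gains one factor of $w$ from planarity and another from 3-dimensional topology. Start with a diagram of $K$ with $n$ crossings. Using planar separators, we cut $O(n/w)$ edges so that the crossings fall into groups, each of which can be swept out by spheres meeting $K$ in fewer than $2w$ points. Such a sphere cannot contain an essential curve of the torus $T=\partial V$. It follows that there is a single ball $B$, containing all the crossings, in which $T$ carries no essential loop. Outside $B$, the knot is a trivial tangle with $O(n/w)$ arcs.

This is not a bridge position, since $K\cap B$ may be very complicated, and the bridge number of $K$ may be of order $n$. But the condition on $T\cap B$ lets us shrink the whole of $K\cap B$ to a collection of points, each inside $V$. We then prove a version of Schubert's inequality for the resulting graph. This divides the number of arcs by $w$ and gives $b(L)=O(n/w^2)$.

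Several ingredients come from earlier work. The division of the diagram is a variant of Frederickson's [3]. Spheres meeting a knot in few points have been played off against a surface by Zupan [15], by de Mesmay, Purcell, Schleimer and Sedgwick [2], and by Lunel and de Mesmay [11]. Our inequality for graphs is obtained by adapting Schultens' proof [14] of Schubert's theorem. We have made no effort to optimise the constants.

Section 2 studies spheres that meet $K$ in few points. Section 3 constructs the ball $B$. Section 4 proves the version of Schubert's inequality that we need, and Section 5 deduces the results above.

## 2. Spheres that meet the knot in few points

Throughout, $T=\partial V$, and $X$ is the closure of $S^3-V$. Since $L$ is non-trivial, $T$ is incompressible in $X$. A simple closed curve on $T$ is *essential* if it does not bound a disc in $T$. A subsurface of $T$ is *trivial* if every loop in it is null-homotopic in $T$.

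**Lemma 2.1.** *Let $E$ be a disc in $S^3$, transverse to $K$, whose boundary is an essential curve on $T$. Suppose that the interior of $E$ meets $T$ transversely in inessential curves. Then $\partial E$ is a meridian of $V$, a collar of $\partial E$ in $E$ lies in $V$, and $|E\cap K|\ge w$.*

*Proof.* Suppose that the interior of $E$ meets $T$. Among the curves of intersection, choose one that is innermost in $T$. It bounds a disc $\delta$ in $T$ with interior disjoint from $E$. Replace the subdisc of $E$ that it bounds by $\delta$, and push this off $T$. This reduces the number of curves and leaves a collar of $\partial E$ unchanged. It adds no intersections with $K$, because $K$ misses $T$.

Repeating this, we obtain a compression disc for $T$. It cannot lie in $X$, so it is a meridian disc of $V$. $\square$

**Lemma 2.2.** *If a 2-sphere is transverse to $T$ and $K$, and contains an essential curve of $T$, then it meets $K$ in at least $2w$ points.*

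*Proof.* The essential curves bound at least two disjoint innermost discs in the sphere. Apply Lemma 2.1 to each. $\square$

A *sweep-out* of a 3-ball is a foliation of the complement of an interior point by concentric spheres, the outermost being the boundary.

**Lemma 2.3.** *Let $B$ be a 3-ball with boundary transverse to $T$. Suppose that $B$ has a sweep-out, with centre off $T$, in which every sphere meets $K$ in fewer than $2w$ points. Then $T\cap B$ is trivial.*

*Proof.* Perturb the sweep-out near $T$ so that its parameter restricts to a Morse function on $T\cap B$ with distinct critical values. Let $T_t$ be the part of $T$ inside the sphere with parameter $t$. This is empty for small $t$.

If $T\cap B$ is not trivial, choose $t$ just after the first critical value beyond which $T_t$ is not trivial. We may assume that this sphere is transverse to $K$. Then $T_t$ is obtained from a trivial subsurface by attaching one handle, and so the image of $H_1(T_t)$ in $H_1(T)$ has rank exactly one.

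If all the boundary curves of a subsurface of $T$ are inessential, then each of its components either lies in a disc or is the complement of a union of discs. The corresponding rank is then $0$ or $2$. So some curve of $\partial T_t$ is essential. This contradicts Lemma 2.2. $\square$

## 3. A ball containing all the crossings

We use the separator theorem of Lipton and Tarjan [10]. It states that the vertices of a planar graph with $m$ vertices can be partitioned into sets $A_1$, $A_2$ and $C$, with no edge between $A_1$ and $A_2$, such that $|A_1|,|A_2|\le 2m/3$ and $|C|\le\sqrt{8m}$.

**Lemma 3.1.** *Let $\Gamma$ be a planar graph with $m$ vertices, each of degree at most $4$.*

(i) *The vertices can be ordered so that each initial segment is joined to the remaining vertices by at most $64\sqrt m$ edges.*

(ii) *For any real $r\ge1$, the vertices can be partitioned into sets of size at most $r$, with at most $64m/\sqrt r$ edges joining different sets.*

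*Proof.* (i) List $C$ first, then $A_1$, then $A_2$, ordering $A_1$ and $A_2$ by induction. An initial segment splits at most one of $A_1$ and $A_2$. So the number of edges leaving it is at most
$$4\sqrt{8m}+64\sqrt{2m/3}\ \le\ 64\sqrt m .$$

(ii) Start with the set of all vertices. Whenever a set has $m'>r$ vertices, apply the separator theorem to the subgraph that it spans. Replace the set by $A_1$, $A_2$ and the singletons of $C$, and charge $\sqrt{8/m'}$ to each of its $m'$ vertices.

For a fixed vertex, the successive values of $m'$ all exceed $r$ and fall by a factor of at least $3/2$ each time. So its total charge is at most
$$\sqrt{8/r}\,\sum_{i\ge0}(2/3)^{i/2}\ <\ 16/\sqrt r .$$
Hence the separators contain at most $16m/\sqrt r$ vertices in all. Every edge joining different sets ends at one of these vertices. $\square$

Now fix a diagram of $K$ with $n$ crossings, and view it as a 4-valent graph in $S^2$. For a set $Y$ of crossings, let $d(Y)$ be the number of edges with exactly one end in $Y$.

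**Lemma 3.2.** *Suppose that $w\ge128$. Then the crossings can be partitioned into ordered sets $Y_1,\dots,Y_k$ so that*

(i) *$d(Y)\le 3w/2$ for every initial segment $Y$ of every $Y_i$;*

(ii) *at most $3\times10^4\,n/w$ edges join different sets.*

*Proof.* Apply Lemma 3.1(ii) with $r=(w/128)^2$, and call the resulting sets *pieces*. Call an edge *external* if it joins different pieces, and *internal* otherwise. The number $e_0$ of external edges is at most $8192\,n/w$.

Order each piece using Lemma 3.1(i). Then each position in this order is crossed by at most $64\sqrt r=w/2$ internal edges.

Now cut each piece into consecutive intervals, making each as long as possible subject to its containing at most $w/2$ ends of external edges. These intervals are the sets $Y_i$. An initial segment of an interval is left by at most $w/2$ external edges, and by at most $w/2$ internal edges at each of its two ends. This proves (i).

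Each interval, other than the last in its piece, contains more than $w/2-4\ge 15w/32$ ends of external edges. So we made at most $64e_0/(15w)$ cuts, each crossed by at most $w/2$ internal edges. The number of edges joining different intervals is therefore at most
$$e_0+\tfrac{32}{15}\,e_0\ <\ 3\times10^4\,n/w. \qquad\square$$

We next turn sets of crossings into balls. Identify the complement of two points in $S^3$ with $S^2\times\mathbb R$, choosing these points to miss $T$. Place $K$ in $S^2\times\{0\}$, except for a small arch above each crossing. After rescaling vertically, we may assume that $K\cup T$ lies in $S^2\times(-1,1)$.

For a set $Y$ of crossings, let $N(Y)\subset S^2$ be a small regular neighbourhood of $Y$ together with all edges that have both ends in $Y$. We take it to contain the projections of the arches at $Y$. Choose a smooth function $f_Y\colon S^2\to[-2,2]$ that equals $-2$ on $N(Y)$ and equals $2$ outside a slightly larger neighbourhood. We require it to vanish exactly once on each edge leaving $Y$, and nowhere else on the diagram.

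Let $B(Y)$ be the 3-ball consisting of the graph of $f_Y$ and everything above it. Its boundary meets $K$ in $d(Y)$ points. We may assume that this boundary is transverse to $T$.

**Lemma 3.3.** *Suppose that $Y$ is ordered so that $d(Y')\le s$ for every initial segment $Y'$. Then $B(Y)$ has a sweep-out, with centre off $T$, in which every sphere meets $K$ in at most $s+4$ points.*

*Proof.* The ball $B(\emptyset)$ misses $K\cup T$, and is swept out by horizontal spheres. We enlarge it one crossing at a time by lowering its boundary.

Suppose that we have reached $B(Y')$, and that $x$ is the next crossing. First push down a narrow dip over $x$. This meets the over-strand in at most two points and the under-strand in at most two points. Then extend the dip along each edge that joins $x$ to $Y'\cup\{x\}$. This moves two intersection points together along the edge and cancels them. We arrive at $B(Y'\cup\{x\})$, and at no stage are there more than $d(Y')+4$ points of intersection.

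A small perturbation makes this family of graphs strictly decreasing, and so gives a sweep-out. $\square$

A tangle in a 3-ball is *trivial* if it consists of arcs that are simultaneously parallel to the boundary.

**Proposition 3.4.** *Suppose that $w\ge128$ and that $K$ has a diagram with $n$ crossings. Then there is a 3-ball $B$ such that $T\cap B$ is trivial, and the part of $K$ outside $B$ is a trivial tangle with at most $3\times10^4\,n/w$ arcs.*

*Proof.* Let $Y_1,\dots,Y_k$ be as in Lemma 3.2. Since $3w/2+4<2w$, Lemmas 3.3 and 2.3 show that each $T\cap B(Y_i)$ is trivial.

We may choose the functions $f_{Y_i}$ so that the regions where they differ from $2$ are disjoint. Let $f$ be their minimum, and let $B$ be the ball on and above the graph of $f$. Since $T$ lies below height $1$, the surface $T\cap B$ is the disjoint union of the surfaces $T\cap B(Y_i)$. So it is trivial.

The part of $K$ outside $B$ consists of one arc in $S^2\times\{0\}$ for each edge joining different sets $Y_i$. The vertical discs between these arcs and the graph of $f$ are disjoint, and show that the tangle is trivial. $\square$

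## 4. A version of Schubert's inequality

The goal of this section is the following result. Nothing is assumed about the tangle $K\cap B$.

**Theorem 4.1.** *Let $B$ be a 3-ball with boundary transverse to $K$ and $T$. Suppose that $T\cap B$ is trivial, and that the part of $K$ outside $B$ is a trivial tangle with $e$ arcs. Then $w\,b(L)\le e$.*

We first prove a statement about graphs. Let $h$ be a standard height function on $S^3$, whose only critical points are the north and south poles. An embedded finite graph is *monotone* if $h$ has no critical points on its edges, and each vertex is of one of two kinds:

- a *top*, of any valence, from which all incident edges descend;
- a *bottom*, of valence two, from which both incident edges ascend.

**Proposition 4.2.** *Let $G$ be a monotone graph in the interior of $V$, with $e$ bottoms. Suppose that every meridian disc of $V$ that misses the vertices and is transverse to the edges meets $G$ in at least $w$ points. Then $w\,b(L)\le e$.*

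*Proof.* We follow the strategy of Schultens [14]. Consider all positions of the pair $(V,G)$, up to ambient isotopy, in which $G$ is monotone with the same tops and bottoms, $T\cup G$ misses the poles, and $h|_T$ is a Morse function with distinct critical values. Call such a position *minimal* if $h|_T$ has as few critical points as possible, and fix a minimal position.

Let $R$ be the Reeb graph of $h|_T$, obtained by collapsing each component of each level set to a point. Its leaves are the extrema, and its trivalent vertices are the saddles. At a saddle, two edges point upwards and one downwards, or the reverse. Since $\chi(T)=0$, there are as many extrema as saddles, and so $R$ has exactly one cycle. A level circle is essential in $T$ precisely when it corresponds to a point of this cycle.

*Claim 1.* In a minimal position, no maximum is joined in $R$ to a saddle with two upward edges. Similarly, no minimum is joined to a saddle with two downward edges.

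Suppose that a maximum $p$ is joined to such a saddle $\sigma$, at height $t$. The level curve through $\sigma$ is a figure of eight $s\cup s'$. Here $s$ bounds a disc $\delta\subset T$ whose interior lies above height $t$ and has $p$ as its only critical point. Let $E$ be the disc in the level sphere that is bounded by $s$ and misses $s'-\sigma$. Let $Q$ be the ball above height $t$ that is bounded by $\delta\cup E$.

We first arrange that $Q$ misses the north pole. Suppose that it contains the pole. From any point in a component of $S^3-T$, one can travel upwards in that component until one reaches either the north pole or a local maximum of $h|_T$. So there is an ascending arc $\alpha$ from $p$ to the north pole that meets $T$ only at local maxima. We may choose it to miss $G$.

Slide these maxima up $\alpha$ and across the pole, starting with the highest and ending with $p$. Each slide pushes out a thin finger of $T$ with a single maximum. So it preserves the number of critical points, and it does not move $G$. Afterwards, the pole is on the other side of $\delta$, as required.

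Now $Q$ is a union of level discs. Choose $\epsilon>0$ so that the slab $t-2\epsilon\le h\le t$ contains no vertex of $G$ and no critical point other than $\sigma$. Extend $Q$ downwards by the column below $E$ in this slab. Press this enlarged ball down into the lower half of the column.

We do this by an isotopy that takes level discs of the ball to level discs, preserving their order, except in a thin layer along $\delta$ and the side of the column. This layer contains no part of $G$ and no other sheet of $T$. So $G$ remains monotone, and the parts of $T$ inside the ball keep their critical points. The disc $\delta$ is dragged down to a disc sloping away from $\sigma$, so that $p$ and $\sigma$ cancel. This contradicts minimality. The other half of the claim follows by turning the picture upside down.

Claim 1 determines the shape of $R$. Suppose that some saddle lies off the cycle, and take one that is furthest from it. Two of its three edges lead to extrema, and two of its three edges point in the same direction. So one edge does both, contrary to Claim 1. Hence every saddle lies on the cycle, and its third edge leads to an extremum. By Claim 1 again, its two edges on the cycle point in the same direction. So the vertices of the cycle are alternately *peaks* and *valleys*. Let $m$ be the number of valleys.

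Consider a level just below a peak or just above a valley. The two adjacent edges of the cycle give two essential circles in this level. The saddle is formed by pinching them together along a short level arc, whose interior misses $T$. We call the saddle *outer* if this arc lies in $X$.

*Claim 2.* Every saddle is outer.

At a level just below the highest peak, there are exactly two essential circles. They bound disjoint discs in the level sphere, and by Lemma 2.1 both discs start into $V$. The pinching arc lies in the annulus between the circles, and therefore in $X$. So the highest peak is outer.

Suppose that not every saddle is outer. Then there is an edge of the cycle, running from a peak $\sigma_1$ down to a valley $\sigma_2$, such that exactly one of its ends is outer. Let $A\subset T$ be the corresponding annulus. The pinching arcs of $\sigma_1$ and $\sigma_2$ lie on opposite sides of $A$.

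Take a slab extending from just below $\sigma_2$ to just above $\sigma_1$. Choose product coordinates on it in which $A$ is the vertical annulus over a circle $a\subset S^2$, except near the two saddles. We may suppose that the pinching occurs over distinct points $a_1,a_2\in a$. Choose a circle $y$ that runs close to $a$ and crosses it twice, and that passes each $a_i$ on the side opposite to the pinching arc of $\sigma_i$. The vertical annulus over $y$ misses $G$ and meets $T$ in two vertical arcs. It divides the slab into two columns, one containing $\sigma_1$ and the other containing $\sigma_2$.

Reparametrise the height in the first column, fixing its top and bottom, so that $\sigma_1$ moves below $\sigma_2$. Interpolate vertically across a thin neighbourhood of the dividing annulus. Since $T$ is vertical there and $G$ is absent, no critical points are created and $G$ stays monotone. So the new position is also minimal.

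Now follow downwards the level circle born at the maximum adjacent to $\sigma_1$. The first saddle that it meets is $\sigma_2$, where it merges with another circle. So this maximum is joined to a saddle with two upward edges. This contradicts Claim 1, and proves Claim 2.

For an essential level circle $a$, let $E(a)$ be the level disc bounded by $a$ that starts into $V$. For each saddle $\sigma$, fix a nearby level as above, missing the vertices of $G$, and let $a$ and $a'$ be the two essential circles. Since $\sigma$ is outer, $E(a)$ and $E(a')$ are disjoint. The circles cobound an annulus $A_\sigma\subset T$ containing $\sigma$ and the adjacent extremum. This annulus lies above the chosen level at a peak, and below it at a valley. The sphere $E(a)\cup A_\sigma\cup E(a')$ bounds a ball $C_\sigma$ on the same side of the level. We call it a *cap*. Along $A_\sigma$, it lies on the same side of $T$ as $V$.

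*Claim 3.* The discs $E(a)$ are meridian discs of $V$, and the caps are disjoint balls in $V$.

For each edge of the cycle, the discs $E(a)$ between the two chosen levels form a ball. Glue these balls and the caps together abstractly along the discs at the chosen levels. This gives a compact 3-manifold $V^*$, with a locally injective map to $S^3$. This map identifies $\partial V^*$ with $T$, and sends a collar of $\partial V^*$ into $V$.

So the induced map $V^*\cup_T X\to S^3$ is a local homeomorphism from a closed connected 3-manifold. It is therefore a covering map, and hence a homeomorphism. Thus $V^*$ maps homeomorphically onto $V$, which proves the claim.

We can now count. Let $\sigma$ be a valley. The two meridian discs on $\partial C_\sigma$ meet $G$ in at least $2w$ points. These lie in one level, and so belong to distinct edges. Each such edge descends into $C_\sigma$, and cannot leave it, because it misses $T$. So it ends at a bottom in $C_\sigma$. Each bottom has valence two, and therefore $C_\sigma$ contains at least $w$ bottoms. The caps are disjoint, so $wm\le e$.

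Finally, there is a simple closed curve on $T$ that runs monotonically along the annulus of each edge of the cycle, and turns at each saddle. It has $m$ minima. It crosses a meridian once, and so is isotopic to $L$. Hence $b(L)\le m\le e/w$. $\square$

*Proof of Theorem 4.1.* We first reduce to the case where $T\cap B$ consists of discs.

No component of $T\cap B$ is closed, since $T\cap B$ is trivial. If some component is not a disc, then $T\cap B$ has a compression disc $E$ in the interior of the ball $B$. Since $T\cap B$ is trivial, $\partial E$ bounds a disc $\delta$ in $T$, and $\delta$ must meet $\partial B$. The sphere $\delta\cup E$ bounds a ball $Q$ whose interior misses $T$. Perform an ambient isotopy that pushes $\delta$ across $Q$, to just beyond $E$.

If $Q$ lies in $X$, this isotopy may be chosen to fix $K$. If $Q$ lies in $V$, it carries $K\cap Q$ into a thin collar of $E$, which lies in $B$. Each arc of $K$ outside $B$ is disjoint from $\partial Q$, and so it is either left fixed or moved entirely into $B$.

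In both cases, the new tangle outside $B$ consists of some of the old arcs, and is therefore trivial. The new surface $T\cap B$ is obtained by discarding part of the old one and adding a disc, so it is still trivial. The wrapping number is unchanged, since we have moved $V$ and $K$ together. The number of curves of $T\cap\partial B$ has decreased. So we may assume that $T\cap B$ consists of discs.

Choose the height function $h$ so that $B=\{h\ge0\}$, and so that each arc of $K$ outside $B$ has a single minimum and no other critical point. Disjoint discs in a ball are determined up to isotopy by their boundaries. So we may also assume that the discs $T\cap B$ are nested domes standing on $\partial B$.

Each component $W$ of $V\cap B$ is a 3-ball. If $W$ meets $K$, join the points of $K\cap W\cap\partial B$ to a single new vertex in $W$. Do this using ascending arcs that rise between the inner domes of $W$ and converge above them. There is a homeomorphism from $W$ to a round ball taking these arcs to radii.

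Let $G$ be the union of all these arcs with the arcs of $K$ outside $B$. This is a monotone graph in $V$. Its tops are the new vertices, and its bottoms are the minima of the arcs outside $B$, of which there are at most $e$.

By shrinking each tangle $K\cap W$ radially, we can isotope $K$ within $V$ until it agrees with $G$ outside arbitrarily small neighbourhoods of the tops. So any meridian disc of $V$ that misses the vertices of $G$, and is transverse to its edges, meets $G$ in at least $w$ points. Proposition 4.2 now gives $w\,b(L)\le e$. $\square$

## 5. Proofs of the main results

Let $n=c(K)$, and fix a diagram of $K$ with $n$ crossings.

*Proof of Theorem 1.1.* If $w<128$, then Schubert's theorem [13, 14] gives $w\,b(L)\le b(K)\le n$. Hence $w^2b(L)\le128\,n$.

If $w\ge128$, apply Theorem 4.1 to the ball provided by Proposition 3.4. This gives
$$w\,b(L)\ \le\ 3\times10^4\,n/w,$$
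which is the required inequality. $\square$

*Proof of Corollary 1.2.* Since $b(L)\ge2$, Theorem 1.1 gives $n\ge w^2/15000$. Lackenby's theorem [8] gives $n\ge c(L)/10^{13}$, and this is trivially true when $K$ is a core of $V$. Multiplying these inequalities, we obtain $n^2\ge w^2c(L)/10^{18}$. $\square$

*Proof of Theorem 1.3.* Order all the crossings as in Lemma 3.1(i), and apply Lemma 3.3. The resulting ball contains $K$, so its sweep-out extends to a height function on $S^3$. Since $n\ge3$, we obtain
$${\rm trunk}(K)\ \le\ 64\sqrt n+4\ \le\ 67\sqrt n .$$
Kavi, Wu and Li [1] proved that ${\rm trunk}(K)>\frac12\,w\,{\rm trunk}(L)$. Hence $w^2\,{\rm trunk}(L)^2<134^2\,n<2\times10^4\,n$. $\square$

*Proof of Corollary 1.4.* (i) Suppose that $L$ is a sum of $k$ non-trivial knots, each with crossing number at most $x$. Then $c(L)\le kx$. Since $b-1$ is additive under connected sum [13], we have $b(L)>k\ge c(L)/x$. Now apply Theorem 1.1.

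(ii) The $(p,q)$ torus knot has bridge number $p$ [13], and its trunk is twice its bridge number [12]. Its crossing number is less than $pq$. So Theorem 1.3 gives
$$n\ \ge\ \frac{w^2p^2}{5000}\ \ge\ \frac pq\cdot\frac{w^2c(L)}{5000}. \qquad\square$$

## 6. Final remarks

Theorem 1.1 applies to patterns with winding number zero, for which the bound of Freedman and He is vacuous. For example, let $K_r$ be the $r$-fold iterated untwisted Whitehead double of a non-trivial knot $L$. Its wrapping number in $V$ is $2^r$, and so
$$c(K_r)\ \ge\ \frac{4^r\,b(L)}{3\times10^4}.$$
The standard diagram of $K_r$ has $O(4^r)$ crossings, so this is the correct order of growth in $r$.

It remains to explain why the argument does not reach $c(L)$. The conclusion of Theorem 4.1 cannot be strengthened to any bound on the crossing number of $L$. To see this, let $K=L$ be an arbitrary 2-bridge knot, and let $B$ be one side of a bridge sphere. Take $V$ to be a regular neighbourhood of the union of $L$ with two disjoint bridge discs in $B$. Then $T\cap B$ consists of two discs, and $e=2$, whatever the value of $c(L)$.

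So the twisting of the companion is lost when the balls $B(Y_i)$ are merged into one. To prove that $c(K)\ge C\,w^2c(L)$ along these lines, one would have to keep track of how the individual balls are arranged in the plane.
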